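\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\OO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}

\title{Base points of Prym polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the negativity of Picard bundles, we show that the natural polarization on the Prym variety of a cyclic \'etale cover of any degree is base point free whenever the Jacobian of the base curve has Picard number one. The conclusion fails for special curves of every genus. For all abelian \'etale covers of genus two curves, and more generally for smooth curves on abelian surfaces, we give a necessary and sufficient condition for base points to exist.
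\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$ with Jacobian $JC$. A point $\eta\in JC$ of order $n\geq 2$ determines a connected cyclic \'etale cover $\pi:Y\rightarrow C$ of degree $n$. Its \emph{Prym variety} $P$ is the identity component of the kernel of the norm map $JY\rightarrow JC$. A theta divisor of $JY$ restricts to an ample line bundle $\Xi$ on $P$, well defined up to translation, and
$$\dim P=(n-1)(g-1),\qquad h^0(P,\Xi)=n^{g-1};$$
see \cite{LO}. The problem we consider is whether $|\Xi|$ has base points. For $n=2$ it has none, because $\Xi$ is twice a principal polarization \cite{Mum}. For $n\geq 3$ the class of $\Xi$ is primitive and Lefschetz's theorem gives no information. Results on general polarized abelian varieties, such as those of \cite{DHS}, do not apply either, for $P$ carries an automorphism of order $n$.

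The question is a part of the base point problem for generalized theta functions, surveyed in \cite{B}. A vector bundle $E$ on $C$ satisfies \emph{Raynaud's condition} if
$$h^0(C,E\otimes \xi)\cdot h^1(C,E\otimes \xi)=0\quad\mbox{ for a general }\xi\in JC.$$
The system $|\Xi|$ is base point free precisely when $\pi_*M$ satisfies this condition for \emph{every} line bundle $M$ of degree $g(Y)-1$ on $Y$. The bundles $\pi_*M$ are semistable. Raynaud \cite{R} established his condition for semistable bundles of rank two, and of rank three when $C$ is general or has genus two. He also constructed counterexamples of higher rank on every curve. Pauly \cite{P} classified the counterexamples of rank four and integral slope in genus two. These results bear only on covers of degree at most four, and we know of no earlier result valid in all degrees. We prove the following:

\begin{thm}\label{cyclic}
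Let $C$ be a curve of genus $g\geq 2$ whose Jacobian has Picard number one, and let $\pi:Y\rightarrow C$ be a connected cyclic \'etale cover of degree $n\geq 2$. Then $\pi_*M$ satisfies Raynaud's condition for every line bundle $M$ on $Y$, and $|\Xi|$ is base point free. For each $n$, the last conclusion holds for all cyclic \'etale covers of the curves in a dense Zariski open subset of $\mathcal{M}_g$.
\end{thm}

For special curves the answer depends on the endomorphisms of the Jacobian.

\begin{thm}\label{special}
Let $C$ be a curve of genus $g\geq 2$.
\begin{enumerate}
\item If $JC$ is simple of Picard number $\rho$ and $p$ is a sufficiently large prime, then $|\Xi|$ is base point free for all but at most $\rho\, p^{2g-1}$ of the $p^{2g}-1$ points $\eta\in JC$ of order $p$.
\item If $JC$ has two distinct elliptic subgroups, then $|\Xi|$ has base points for infinitely many cyclic \'etale covers of $C$. Such curves exist in every genus.
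\end{enumerate}
\end{thm}

Both theorems are derived from a statement on abelian varieties contained in Brill--Noether loci, a subject studied in \cite{AH} and \cite{DF}. By a \emph{polarization} on an abelian variety $A$ we mean an ample class in $\NS(A)$.

\begin{thm}\label{criterion}
Let $Y$ be a smooth curve of genus $h\geq 2$, let $A\subset JY$ be an abelian subvariety of dimension $a\geq 1$, and let $\lambda\in \NS(A)$ be the restriction of the principal polarization.
\begin{enumerate}
\item If there is a line bundle $M$ on $Y$ such that
\begin{equation}\label{sp}
h^0(Y,M\otimes \xi)\cdot h^1(Y,M\otimes \xi)\neq 0\quad \mbox{ for all }\xi\in A,
\end{equation}
then $\lambda$ is a sum of two polarizations.
\item If $A$ has a polarization $\alpha$ with $\alpha^{a-1}\cdot\lambda\leq (a-1)!\,(h-1)$, then some line bundle $M$ of degree $h-1$ satisfies (\ref{sp}).
\end{enumerate}
\end{thm}

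When $Y$ lies on an abelian surface and $A$ is the dual surface, the necessary condition implies the sufficient one. This yields a complete answer, with no generality assumption:

\begin{thm}\label{surface}
Let $Y$ be a smooth curve of genus at least two on an abelian surface $S$, and let $B$ be the kernel of $JY\rightarrow S$. The polarization induced on $B$ has a base point if and only if $[Y]\in \NS(S)$ is a sum of two polarizations.
\end{thm}

Every connected abelian \'etale cover of a curve $C$ of genus two is the inverse image of $C\subset JC$ under an isogeny $S\rightarrow JC$, and then $B$ is the Prym variety. Thus Theorem \ref{surface} decides the question for all these covers. In the cyclic case we find:

\begin{cor}\label{genustwo}
The Prym polarization is base point free for all cyclic \'etale covers of degree $n$ of all curves of genus two if and only if $n\leq 4$.
\end{cor}

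To prove the first part of Theorem \ref{criterion}, we write $\lambda$ as the first Chern class of a complex on $A$ computing the cohomology of the bundles $M\otimes \xi$. Under the hypothesis (\ref{sp}), each of its two cohomology sheaves contributes an ample class. Studying Chern classes of such a complex on a Jacobian of Picard number one is Raynaud's idea \cite{R}. For a bundle of rank $n$ on $C$ the relevant class is $n$ times the principal polarization, which gives little when $n$ is large. Our observation is that for $\pi_*M$ the complex lives on $JC/\langle \eta\rangle$, where its class is primitive for every $n$. The second part combines Raynaud's construction of bundles having sections in every twist with a theorem of Mukai and Sakai \cite{MS}. Maps from Raynaud's bundles were used to describe base points by Hein \cite{H}.

We do not close the gap between the two parts of Theorem \ref{criterion} when $a\geq 3$. In particular, for $g\geq 3$ we do not classify the curves having a cyclic cover with base points, and we do not settle the problem for arbitrary abelian covers.

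\vskip 3pt

\noindent {\bf Structure of the paper:} In Section 2 we relate base points to translates of abelian subvarieties and prove Theorem \ref{criterion}. Section 3 deals with cyclic covers and contains the proofs of Theorems \ref{cyclic} and \ref{special}. Curves on abelian surfaces are treated in Section 4.

\section{Abelian subvarieties of Jacobians}

Throughout this section $Y$, $h$, $A$, $a$ and $\lambda$ are as in Theorem \ref{criterion}. We fix $\kappa\in \Pic^{h-1}(Y)$ and set
$$\Theta:=\bigl\{\xi\in JY: H^0(Y,\kappa\otimes \xi)\neq 0\bigr\}.$$
The class of $\Theta$ is denoted by $\theta_Y$. Let $B\subset JY$ be the abelian subvariety complementary to $A$, and put $\Xi:=\OO_{JY}(\Theta)_{|B}$. We recall from \cite[\S 12.1]{BL} that $A+B=JY$, and that
\begin{equation}\label{kernels}
K(\Xi)=A\cap B=K(\lambda),
\end{equation}
where $K(\cdot)$ is the kernel of the isogeny defined by a polarization. In particular $h^0(B,\Xi)=\lambda^a/a!$.

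\subsection{Base points and translates.} The next lemma is a form of the duality of \cite{Mum} and \cite{BNR}. We include the proof.

\begin{lem}\label{base}
A point $b\in B$ is a base point of $|\Xi|$ if and only if $b+A\subset \Theta$. Hence $|\Xi|$ has a base point if and only if some $M\in \Pic^{h-1}(Y)$ satisfies (\ref{sp}).
\end{lem}

\begin{proof}
Let $s$ be a section defining $\Theta$. As $A$ and $B$ are orthogonal, $t_x^*\OO_{JY}(\Theta)_{|B}\cong \Xi$ for each $x\in A$. The sections $(t_x^*s)_{|B}$ with $x\in A$, each defined up to a scalar, therefore span a subspace $W\subset H^0(B,\Xi)$. It is non-zero because $A+B=JY$. By (\ref{kernels}), translation by a point of $K(\Xi)$ permutes these sections up to scalars, so $W$ is invariant under the theta group of $\Xi$. This group acts irreducibly on $H^0(B,\Xi)$, see \cite[Chapter 6]{BL}, hence $W=H^0(B,\Xi)$. This proves the first assertion. The second follows, since every coset of $A$ meets $B$ and $h^0=h^1$ in degree $h-1$.
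\end{proof}

\subsection{Picard bundles.} Fix $y_0\in Y$ and let $\cP$ be the Poincar\'e bundle on $Y\times JY$ which is trivial along $\{y_0\}\times JY$. We need the following facts, for which we refer to \cite{FL} and \cite[Chapters VII and VIII]{ACGH}.

\begin{itemize}
\item If $L$ is a line bundle of degree at least $2h-1$ on $Y$, the direct image of $L\otimes \cP$ on $JY$ is a vector bundle with first Chern class $-\theta_Y$, and its dual is ample.
\item The class $\gamma:=c_1(\cP)$ lies in $H^1(Y)\otimes H^1(JY)$ and satisfies $\gamma^2=-2[y_0]\cdot \theta_Y$ and $\gamma^3=0$.
\end{itemize}

We write $\cP_A$ for the restriction of $\cP$ to $Y\times A$, and $p_Y$, $p_A$ for the two projections. To a line bundle $M$ on $Y$ we attach the sheaves
$$\cK(M):=p_{A*}(M\otimes \cP_A)\quad \mbox{ and }\quad \cQ(M):=R^1p_{A*}(M\otimes \cP_A).$$
Their ranks are the values of $h^0(Y,M\otimes \xi)$ and $h^1(Y,M\otimes \xi)$ at a general $\xi\in A$. Choosing a reduced effective divisor $D$ on $Y$ with $\deg M(D)\geq 2h-1$, we obtain an exact sequence
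\begin{equation}\label{four}
0\longrightarrow \cK(M)\longrightarrow \cE\longrightarrow \cF\longrightarrow \cQ(M)\longrightarrow 0,
\end{equation}
where $\cE:=\cK(M(D))$ and $\cF\cong \bigoplus_{y\in D}\cP_{|\{y\}\times A}$. By base change, $\cE$ is the restriction to $A$ of a Picard bundle. Thus $\cE^{\vee}$ is ample and $c_1(\cE)=-\lambda$, whereas $c_1(\cF)=0$ in $\NS(A)$.

\begin{lem}\label{negative}
If $\cK(M)\neq 0$, then $-c_1(\cK(M))$ is a polarization on $A$.
\end{lem}

\begin{proof}
The sheaf $\cK(M)$ is torsion free, say of rank $k\geq 1$. Set $N:=(\det \cK(M))^{\vee}$. The inclusion in (\ref{four}) induces a non-zero map $u:\bigwedge^k\cE^{\vee}\rightarrow N$.

Let $\Gamma\subset A$ be an irreducible curve. A general translate $\Gamma'$ of $\Gamma$ is not contained in the zero locus of $u$. On the normalization of $\Gamma'$, the image of $u$ is a line bundle which is a quotient of an ample bundle, so it has positive degree. It follows that $N\cdot \Gamma=N\cdot \Gamma'>0$.

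In particular $N$ is nef, that is, its Hermitian form is positive semidefinite. The radical of this form is the tangent space of an abelian subvariety on which $N$ is numerically trivial. This subvariety contains no curve, hence the form is positive definite.
\end{proof}

\noindent \emph{Proof of Theorem \ref{criterion}.} (1) Let $\mathcal{T}$ be the torsion subsheaf of $\cQ(M)$. Relative duality for $p_A$ gives
$$\cQ(M)^{\vee}\cong p_{A*}\bigl(K_Y\otimes M^{\vee}\otimes \cP_A^{\vee}\bigr)\cong (-1)^*\cK(K_Y\otimes M^{\vee}).$$
Since $(-1)^*$ acts trivially on $\NS(A)$, we find that
$$c_1(\cQ(M))=c_1(\mathcal{T})-c_1\bigl(\cK(K_Y\otimes M^{\vee})\bigr).$$
Taking first Chern classes in (\ref{four}), we obtain
$$\lambda=c_1(\cQ(M))-c_1(\cK(M))=-c_1(\cK(M))-c_1\bigl(\cK(K_Y\otimes M^{\vee})\bigr)+c_1(\mathcal{T}).$$
By (\ref{sp}) and Serre duality, both $\cK(M)$ and $\cK(K_Y\otimes M^{\vee})$ have positive rank. Lemma \ref{negative} shows that the first two terms on the right are ample. The class $c_1(\mathcal{T})$ is effective or zero, hence nef, because $A$ is an abelian variety. Adding it to one of the other terms, we have written $\lambda$ as a sum of two polarizations.

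\vskip 3pt

(2) Let $N$ be a line bundle of class $\alpha$. Following \cite{R}, we consider
$$\cR:=p_{Y*}\bigl(\cP_A\otimes p_A^*N\bigr).$$
The higher direct images vanish, for $N$ is ample. Thus $\cR$ is a vector bundle on $Y$, and by Grothendieck--Riemann--Roch
$$\mathrm{ch}(\cR)=p_{Y*}\Bigl(e^{\alpha}\cdot \bigl(1+\gamma-[y_0]\cdot \lambda\bigr)\Bigr).$$
Its rank is $k:=\alpha^a/a!$ and its degree is $-\delta$, where $\delta:=\alpha^{a-1}\cdot \lambda/(a-1)!\leq h-1$.

We claim that $\cR$ has a line subbundle $M_0^{\vee}$ with $m:=\deg M_0\leq h-1$. This is clear for $k=1$. For $k\geq 2$, the theorem of Mukai and Sakai \cite{MS} provides a line subbundle $M_0^{\vee}\subset \cR$ whose slope satisfies $\mu(\cR/M_0^{\vee})-\mu(M_0^{\vee})\leq h$. This reads
$$\frac{m-\delta}{k-1}+m\leq h,$$
so that $km\leq \delta+(k-1)h\leq kh-1$, which proves the claim.

The inclusion $M_0^{\vee}\subset \cR$ is a non-zero section of $p_Y^*M_0\otimes \cP_A\otimes p_A^*N$. It does not vanish identically on $Y\times \{\xi\}$ for a general $\xi\in A$. By semicontinuity, $H^0(Y,M_0\otimes \xi)\neq 0$ for all $\xi\in A$. Adding to $M_0$ an effective divisor of degree $h-1-m$, we obtain the required bundle $M$.
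\hfill $\Box$

\vskip 3pt

We record a consequence for the genus of $Y$.

\begin{cor}
If $\lambda$ is not a sum of two polarizations, then $h\leq a-1+\lambda^a/a!$.
\end{cor}

\begin{proof}
By Theorem \ref{criterion} and Lemma \ref{base}, the ample bundle $\Xi$ is globally generated. It therefore has at least $\dim B+1=h-a+1$ independent sections.
\end{proof}

\section{Prym polarizations of cyclic covers}

We return to the cover $\pi:Y\rightarrow C$ defined by a point $\eta$ of order $n$, so that $h-1=n(g-1)$. We take
$$A:=\pi^*(JC)\cong JC/\langle \eta\rangle.$$
The complementary subvariety is $P$. If $q:JC\rightarrow A$ is the quotient map and $\theta$ is the principal polarization of $JC$, then
\begin{equation}\label{pull}
q^*\lambda=n\theta,
\end{equation}
see \cite[\S 12.3]{BL}. We set $\Lambda:=H_1(JC,\ZZ)$ and denote by $E$ the unimodular alternating form on $\Lambda$ corresponding to $\theta$.

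\begin{lem}\label{primitive}
For every curve $C$ and every $\eta$, the class $\lambda$ is primitive in $H^2(A,\ZZ)$.
\end{lem}

\begin{proof}
Represent $\eta$ by $v/n$, with $v\in \Lambda$. Then $H_1(A,\ZZ)=\Lambda+\ZZ\cdot v/n$, and by (\ref{pull}) the class $\lambda$ is the form $nE$ on this lattice. It takes the value $n$ on a suitable pair of elements of $\Lambda$. Since $\eta$ has order exactly $n$ and $E$ is unimodular, there is $w\in \Lambda$ such that $nE(v/n,w)=E(v,w)$ is prime to $n$. The values of the form thus have no common factor.
\end{proof}

\noindent \emph{Proof of Theorem \ref{cyclic}.} The variety $A$ is isogenous to $JC$, so it has Picard number one. By Lemma \ref{primitive} we have $\NS(A)=\ZZ\cdot \lambda$, and $\lambda$ is not a sum of two polarizations. By Theorem \ref{criterion}, no line bundle on $Y$ satisfies (\ref{sp}). Since
$$H^i(C,\pi_*M\otimes \xi)\cong H^i(Y,M\otimes \pi^*\xi),$$
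semicontinuity shows that each $\pi_*M$ satisfies Raynaud's condition. Lemma \ref{base} shows that $|\Xi|$ is base point free.

In a family of covers, the line bundles of degree $h-1$ satisfying (\ref{sp}) form a closed subset of the relative Picard variety, which is proper over the base. Having a base point is therefore a closed condition on the cover. The moduli space of pairs $(C,\eta)$ with $\eta$ of order $n$ is finite over $\mathcal{M}_g$, so the curves admitting such a cover form a closed subset of $\mathcal{M}_g$. It is a proper subset, because a very general Jacobian has Picard number one.
\hfill $\Box$

\begin{remark}
The same proof applies to the $(\ZZ/n\ZZ)^2$-cover defined by two points $v_1/n$ and $v_2/n$ whose Weil pairing is a primitive $n$-th root of unity. In this case $\lambda$ is the form $n^2E$. It is primitive, since it takes the coprime values $n^2$ and $E(v_1,v_2)$.
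\end{remark}

To handle special curves, we identify $\NS(JC)$ with the group of endomorphisms of $JC$ fixed by the Rosati involution, as in \cite[\S 5.2]{BL}. The class $\theta$ corresponds to the identity. A class $\alpha$ is a polarization precisely when its eigenvalues $x_1,\ldots,x_g$ on the tangent space are positive. In that case $K(\alpha)=\ker \alpha$ and
\begin{equation}\label{numbers}
\frac{\alpha^{g-1}\cdot \theta}{(g-1)!}=x_1\cdots x_g\Bigl(\frac{1}{x_1}+\cdots+\frac{1}{x_g}\Bigr).
\end{equation}
A polarization descends along an isogeny if and only if the kernel of the isogeny is an isotropic subgroup of $K(\alpha)$. Cyclic subgroups are isotropic, so $\alpha\in q^*\NS(A)$ if and only if $\alpha(\eta)=0$.

\vskip 4pt

\noindent \emph{Proof of Theorem \ref{special}.} (1) Let $\alpha_1,\ldots,\alpha_{\rho}$ be a basis of $\NS(JC)$. As $JC$ is simple, every non-zero endomorphism is injective on $\Lambda$. The vectors $\alpha_1v,\ldots,\alpha_{\rho}v$ are therefore linearly independent for $0\neq v\in \Lambda$. Hence some maximal minor $F(v)$ of the matrix with these columns is a non-zero integral polynomial of degree $\rho$ in the $2g$ coordinates of $v$. For large $p$ its reduction modulo $p$ is non-zero, and so it has at most $\rho\, p^{2g-1}$ zeros in $\Lambda/p\Lambda=JC[p]$.

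Take $\eta\in JC[p]$ with $F(\eta)\neq 0$. Then every element of $\NS(JC)$ which annihilates $\eta$ lies in $p\cdot \NS(JC)$. If $\lambda$ were a sum of two polarizations, then by (\ref{pull}) we could write $p\theta=p\alpha+p\beta$, with $\alpha$ and $\beta$ polarizations on $JC$. This gives
$$g!=\theta^g>\alpha^g\geq g!,$$
a contradiction. Theorem \ref{criterion} and Lemma \ref{base} now show that $|\Xi|$ is base point free.

\vskip 3pt

(2) Let $E_1,E_2\subset JC$ be distinct elliptic subgroups. Replacing $E_2$ by the complement of $E_1$ in $E_1+E_2$, we may assume that they are orthogonal. Set $m_i:=\theta\cdot E_i$. The norm endomorphism $N_i\in \NS(JC)$ of $E_i$ acts as multiplication by $m_i$ on $E_i$ and as zero on the complementary subvariety, see \cite[\S 5.3]{BL}. For an integer $t\geq 1$, put
$$n_1:=1+tm_1,\qquad n_2:=1+n_1m_2,\qquad \alpha:=1+tN_1+n_1N_2.$$
The eigenvalues of $\alpha$ are $n_1,n_2,1,\ldots,1$, and $n_1,n_2\geq 2$ are coprime.

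Choose $\eta_i\in E_i$ of order $n_i$. The point $\eta:=\eta_1+\eta_2$ has order $n:=n_1n_2$ and is annihilated by $\alpha$. Thus $\alpha=q^*\bar{\alpha}$ for a polarization $\bar{\alpha}$ on $A$. Since $q$ has degree $n$, formulas (\ref{pull}) and (\ref{numbers}) give
$$\frac{\bar{\alpha}^{g-1}\cdot \lambda}{(g-1)!}=\frac{\alpha^{g-1}\cdot \theta}{(g-1)!}=n\Bigl(g-2+\frac{1}{n_1}+\frac{1}{n_2}\Bigr)\leq n(g-1)=h-1.$$
By Theorem \ref{criterion} and Lemma \ref{base}, the system $|\Xi|$ has a base point. As $t$ varies, we obtain infinitely many covers.

Finally, the hypothesis on $JC$ holds for a bielliptic curve of genus two and for all its connected double covers. These occur in every genus $g\geq 3$.
\hfill $\Box$

\section{Curves on abelian surfaces and the case of genus two}

Let $Y$ be a smooth curve of genus $h\geq 2$ on an abelian surface $S$. Then $Y^2=2h-2$ and $Y$ is ample. By the Lefschetz theorem, the map $H_1(Y,\ZZ)\rightarrow H_1(S,\ZZ)$ is surjective. Consequently the kernel $B$ of $JY\rightarrow S$ is connected, and restriction of line bundles embeds $A:=\Pic^0(S)$ in $JY$ as the subvariety complementary to $B$.

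\begin{lem}\label{isometry}
There is an isometry $\NS(S)\cong \NS(A)$ which takes $[Y]$ to $\lambda$ and identifies the polarizations of $S$ with those of $A$.
\end{lem}

\begin{proof}
We have $H_1(A,\ZZ)=H^1(S,\ZZ)$. To a class $c\in H^2(S,\ZZ)$ we attach the alternating form
$$(u,v)\mapsto \int_S c\wedge u\wedge v$$
on this lattice. This defines the Poincar\'e duality isomorphism $H^2(S,\ZZ)\cong H^2(A,\ZZ)$, which preserves the intersection forms and the classes of type $(1,1)$. The image of $[Y]$ is the form $\int_Y u\wedge v$, that is, the restriction $\lambda$ of the principal polarization of $JY$.

The ample cone of an abelian surface is one of the two components of the set of classes of positive square. Since $[Y]$ and $\lambda$ are both ample, the two ample cones correspond.
\end{proof}

\noindent \emph{Proof of Theorem \ref{surface}.} If the polarization on $B$ has a base point, then $\lambda$ is a sum of two polarizations, by Lemma \ref{base} and the first part of Theorem \ref{criterion}. By Lemma \ref{isometry}, so is $[Y]$.

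Conversely, if $[Y]$ is such a sum, we write $\lambda=\alpha+\beta$, with $\alpha$ and $\beta$ polarizations on $A$. Then
$$\alpha\cdot \lambda+\beta\cdot \lambda=\lambda^2=2h-2,$$
so we may assume that $\alpha\cdot \lambda\leq h-1$. The second part of Theorem \ref{criterion} and Lemma \ref{base} produce a base point.
\hfill $\Box$

\vskip 4pt

\noindent \emph{Proof of Corollary \ref{genustwo}.} Let $Y\rightarrow C$ be a cyclic \'etale cover of degree $n$ of a curve of genus two. Here $A=\pi^*(JC)$ is a surface and $\lambda^2=2n$. If $|\Xi|$ has a base point, then $\lambda=\alpha+\beta$ for two polarizations $\alpha$ and $\beta$. We have $\alpha^2,\beta^2\geq 2$, hence $\alpha\cdot \beta\geq 2$ by the Hodge Index Theorem. It follows that $2n\geq 8$. If equality holds, then $\alpha^2=\beta^2=\alpha\cdot \beta=2$, and the same theorem gives $\alpha=\beta$. This contradicts Lemma \ref{primitive}, so $n\geq 5$.

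Assume now that $n\geq 5$, and consider the lattice with basis $\{L,\alpha\}$ and intersection form
$$\begin{pmatrix} 2n & n\\ n & 2\end{pmatrix}.$$
It is even and has signature $(1,1)$. Every such lattice is the N\'eron--Severi lattice of an abelian surface $S$, see \cite[\S 2]{Mo}, and after a change of sign we may assume that $L$ is ample. The number $n^2-4n=(n-2)^2-4$ is not a square. Thus $\NS(S)$ has no non-zero class of square zero, and $S$ is simple.

Being primitive, $L$ has type $(1,n)$, so $K(L)$ contains a cyclic subgroup $G$ of order $n$. The class $L$ descends to a principal polarization on the simple surface $S/G$, which is therefore the Jacobian of a smooth curve $C$ of genus two. The inverse image $Y\subset S$ of $C$ is a connected cyclic \'etale cover of degree $n$, and $[Y]=L$. The classes $\alpha$ and $L-\alpha$ both have square $2$ and intersection number $n$ with $L$, hence both are ample. By Theorem \ref{surface}, the Prym polarization of $Y\rightarrow C$ has a base point.
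\hfill $\Box$

\begin{thebibliography}{aaaaaa}

\bibitem[AH]{AH} D. Abramovich and J. Harris, \emph{Abelian varieties and curves in $W_d(C)$}, Compositio Mathematica \textbf{78} (1991), 227--238.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves}, Volume I, Grundlehren der mathematischen Wissenschaften \textbf{267}, Springer (1985).

\bibitem[B]{B} A. Beauville, \emph{Vector bundles on curves and theta functions}, in: Moduli spaces and arithmetic geometry, Advanced Studies in Pure Mathematics \textbf{45} (2006), 145--156.

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, Journal f\"ur die reine und angewandte Mathematik \textbf{398} (1989), 169--179.

\bibitem[BL]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, second edition, Grundlehren der mathematischen Wissenschaften \textbf{302}, Springer (2004).

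\bibitem[DF]{DF} O. Debarre and R. Fahlaoui, \emph{Abelian varieties in $W^r_d(C)$ and points of bounded degree on algebraic curves}, Compositio Mathematica \textbf{88} (1993), 235--249.

\bibitem[DHS]{DHS} O. Debarre, K. Hulek and J. Spandaw, \emph{Very ample linear systems on abelian varieties}, Mathematische Annalen \textbf{300} (1994), 181--202.

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Mathematica \textbf{146} (1981), 271--283.

\bibitem[H]{H} G. Hein, \emph{Raynaud's vector bundles and base points of the generalized theta divisor}, Mathematische Zeitschrift \textbf{257} (2007), 597--611.

\bibitem[LO]{LO} H. Lange and A. Ortega, \emph{Prym varieties of cyclic coverings}, Geometriae Dedicata \textbf{150} (2011), 391--403.

\bibitem[Mo]{Mo} D. Morrison, \emph{On $K3$ surfaces with large Picard number}, Inventiones Mathematicae \textbf{75} (1984), 105--121.

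\bibitem[MS]{MS} S. Mukai and F. Sakai, \emph{Maximal subbundles of vector bundles on a curve}, Manuscripta Mathematica \textbf{52} (1985), 251--256.

\bibitem[Mum]{Mum} D. Mumford, \emph{Prym varieties I}, in: Contributions to analysis, Academic Press (1974), 325--350.

\bibitem[P]{P} C. Pauly, \emph{Rank four vector bundles without theta divisor over a curve of genus two}, Advances in Geometry \textbf{10} (2010), 647--657.

\bibitem[R]{R} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bulletin de la Soci\'et\'e Math\'ematique de France \textbf{110} (1982), 103--125.

\end{thebibliography}

\end{document}
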